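\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmps}[thm]{Examples}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The size of the set of hereditarily countable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jech proved in $\ZF$ that every hereditarily countable set has rank less than $\omega_2$, so that these sets form a set $\HC$. We show that his bound is optimal for the size of $\HC$: if $\ZF$ is consistent, then it is consistent with $\ZF$ that no $V_\alpha$ with $\alpha<\omega_2$ can be mapped onto $\HC$. When $\omega_1$ is regular the bound is $\omega_1$, and this is optimal in the same sense. We deduce that Zermelo set theory proves neither the existence of an initial algebra of unordered countably branching trees, nor that of a free Boolean $\sigma$-algebra on countably many generators. No large cardinals are used.
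\end{abstract}

\maketitle

\section{Introduction}

This paper is about the amount of set theory needed to construct infinitary free algebras without the axiom of choice. The basic example is the set $\HC$ of hereditarily countable sets, which is freely generated by the operation of forming a countable set. We determine how many iterations of the power set may be needed to reach its size. Theorem~\ref{thm:main} shows that the answer is $\omega_2$, and $\omega_1$ under the assumption that $\omega_1$ is regular.

With countable choice, every element of $\HC$ is described by a well-founded tree on $\omega$, and $\HC$ is a quotient of a set of reals. Without it, a countable set need not have such a description even when each of its members has one. Jech~\cite{Jech82} showed in $\ZF$ that $\HC$ is nevertheless a set, by proving $\HC\subseteq V_{\omega_2}$. Holmes~\cite{Holmes} extended this from countable sets to sets of any bounded size. Swan~\cite{Swan} extended it to a class of quotient inductive types which includes unordered countably branching trees. Fiore, Pitts and Steenkamp~\cite{FPS} construct quotient inductive types in toposes with universes from a weak choice principle.

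The choice-free constructions rely on transfinite recursion and Replacement. They leave open whether this is necessary. Does $\ZF$ prove that $\HC$ has a copy in $V_{\omega+\omega}$, or at least in some $V_\alpha$ with $\alpha<\omega_2$? Can the corresponding initial algebra be constructed in Zermelo set theory, or in every Boolean topos with a natural numbers object? Jech also showed that all ranks below $\omega_2$ occur in $\HC$ when $\omega_1$ is singular, but rank gives no lower bound on size: in $\ZFC$, the set $\HC$ has rank $\omega_1$ and the size of the continuum. We answer these questions in the negative.

The construction has two steps. First, we label the leaves of a well-founded countably branching forest by generic bits, and attach a two-element set to every node by recursion. At an inner node we fix a sequence which picks one element from the pair of each child. Its modifications in finitely many places fall into an even class and an odd class, and these two countable sets form the pair of the node. Flipping one leaf then exchanges the elements of the pairs along its branch, and of no others.

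Second, we pass to the symmetric extension in which a set may depend on finitely many nodes and on all of their children. We prove in Proposition~\ref{prop:names} that an element of $V_{\omega+\alpha}$ depends only on nodes of height less than $1+\alpha$. A flip can be routed from a higher node to a leaf so as to miss all the nodes on which a given such element depends. Hence $V_{\omega+\alpha}$ cannot be mapped onto the union of the pairs.

The consequences for free algebras are in Theorem~\ref{thm:zermelo}. The closest earlier result is due to Blass~\cite{Blass}; see also~\cite[Section~9]{LS}. He gave an equational theory with countable arities which has no initial algebra in Gitik's model of $\ZF$~\cite{Gitik}, a model obtained from strongly compact cardinals. Our counterexamples are models of Zermelo set theory and not of $\ZF$. On the other hand they need no large cardinals, and they apply to theories whose initial algebras exist in $\ZF$.

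Sets which cannot be reached by a given number of power sets, starting from the ordinals, were constructed by Monro~\cite{Monro} for finite iterations; see~\cite{Karagila,HS} for longer ones. Our additional requirement is that every set formed along the way be countable in the model itself. The use of bit flips, and of generic sequences modulo finite changes, goes back to Feferman~\cite{Feferman}. The way in which stabilisers are analysed here, one closure operation at a time, is modelled on the canonical approximations to a Polishable subgroup~\cite{FS}. Symmetric models built from actions of abelian groups are used for a different purpose in~\cite{AS}.

Section~\ref{sec:prelim} collects the facts that we quote. The model and the pairs are constructed in Section~\ref{sec:pairs}, and the lower bound is proved in Section~\ref{sec:size}. Section~\ref{sec:zermelo} treats Zermelo set theory.

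\section{Preliminaries}\label{sec:prelim}

We state the upper bounds in Section~\ref{ssec:hc}, fix the notation for symmetric extensions in Section~\ref{ssec:sym}, and describe the ground models in Section~\ref{ssec:ground}.

\subsection{Hereditarily countable sets}\label{ssec:hc}

A set is \emph{countable} if it injects into $\omega$. It is \emph{hereditarily countable} if it is countable and so is every member of its transitive closure. Thus $x\in\HC$ if and only if $x$ is a countable subset of $\HC$. The transitive closure itself is not required to be countable.

\begin{thm}[Jech~\cite{Jech82}]\label{thm:jech}
$\ZF$ proves that $\HC\subseteq V_{\omega_2}$.
\end{thm}

If $\omega_1$ is regular, then $\HC\subseteq V_{\omega_1}$ by an immediate $\in$-induction.

We state our lower bounds for surjections. They apply to injections as well, since an injection of a nonempty set $X$ into $Y$ yields a surjection of $Y$ onto $X$.

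\subsection{Symmetric extensions}\label{ssec:sym}

Let $M$ be a countable transitive model of $\ZF$. In $M$, let $\PP$ be a poset with greatest element $1$, let $G$ be an abelian group acting on $\PP$ by automorphisms, and let $\mathcal F$ be a filter of subgroups of $G$. Since $G$ is abelian, the filter is automatically normal.

A name is a set of pairs $(p,\dot y)$ with $p\in\PP$ and $\dot y$ a name. The group acts on names by
\[
g\dot x=\{(gp,g\dot y):(p,\dot y)\in\dot x\}.
\]
A name is \emph{hereditarily symmetric} if its stabiliser is in $\mathcal F$ and all names occurring in it are hereditarily symmetric. Besides the forcing theorem we use two standard facts, neither of which needs choice in $M$; see \cite[Chapter~5]{Jech73} and~\cite{Grigorieff,Karagila}.
\begin{enumerate}
\item If $p\Vdash\varphi(\dot x_1,\dots,\dot x_n)$, then $gp\Vdash\varphi(g\dot x_1,\dots,g\dot x_n)$.
\item For $c$ generic over $M$, the values of the hereditarily symmetric names form a transitive model $N$ of $\ZF$ with $M\subseteq N\subseteq M[c]$.
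\end{enumerate}

For a family of names in $M$, we write $\{\dot x_i:i\in I\}^\bullet$ for $\{(1,\dot x_i):i\in I\}$. We write $\langle\dot x_i:i\in I\rangle^\bullet$ for the name of the function $i\mapsto x_i$ which is built by this operation from the $\dot x_i$ and the check names of the indices. An element of $G$ acts on either name by acting on each $\dot x_i$. If the $\dot x_i$ are hereditarily symmetric, then so is either name, provided that its own stabiliser is in $\mathcal F$.

\subsection{The ground model}\label{ssec:ground}

From now on $M$ is a countable transitive model of $\ZF$, and $L$ denotes its constructible universe. Let $\theta$ be the least ordinal which is a regular cardinal in $L$ and is uncountable in $M$. Then the cofinality in $L$ of any limit ordinal below $\theta$ is countable in $M$.

\begin{xmps}\label{ex:ground}\hfill
\begin{enumerate}
\item If $M$ satisfies $V=L$, then $\theta=\omega_1^M$.
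\item Let $M$ be the Feferman--L\'evy model over a model of $V=L$, see \cite[Chapter~10]{Jech73}. Every $\aleph_n^L$ is countable in $M$, and $\omega_1^M=\aleph_\omega^L$. The forcing used has size $\aleph_\omega$ in $L$, so $\aleph_{\omega+1}^L$ remains a cardinal. Hence $\theta=\aleph_{\omega+1}^L=\omega_2^M$.
\end{enumerate}
\end{xmps}

\section{The pairs attached to a forest}\label{sec:pairs}

We define the forest in Section~\ref{ssec:forest}. Section~\ref{ssec:supports} introduces the group and proves the two combinatorial lemmas on which the argument rests. The model and its pairs are constructed in Section~\ref{ssec:model}.

\subsection{The forest}\label{ssec:forest}

Working in $L$, choose for each $\beta$ with $0<\beta<\theta$ a sequence $\langle\beta[i]:i<\lambda_\beta\rangle$ of ordinals below $\beta$, as follows. If $\beta=\gamma+1$, let $\lambda_\beta=\omega$ and $\beta[i]=\gamma$. If $\beta$ is a limit, let $\lambda_\beta$ be its cofinality in $L$, and let the sequence be increasing and cofinal. In both cases $\lambda_\beta$ is countable in $M$.

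\begin{dfn}
The forest $T$ is the following set of nonempty finite sequences of ordinals, called \emph{nodes}. Each node $t$ has a \emph{height} $\hgt(t)$.
\begin{enumerate}
\item For each $\beta<\theta$ there is a \emph{root} $\langle\beta\rangle$ of height $\beta$.
\item A node $t$ of height $\beta>0$ has the \emph{children} $t\cat i$ for $i<\lambda_\beta$, and $\hgt(t\cat i)=\beta[i]$. In this case we put $\lambda_t=\lambda_\beta$.
\end{enumerate}
A node of height $0$ has no children and is called a \emph{leaf}. We write $\Lambda$ for the set of leaves, $\ch(t)$ for the set of children of $t$, and $s\sqsubseteq t$ if the node $s$ is an initial segment of $t$, possibly equal to it.
\end{dfn}

The forest belongs to $L$. Heights decrease along branches, so every node extends to a leaf. Moreover:
\begin{equation}\label{eq:wide}
\text{if $\gamma<\hgt(t)$, then $t$ has infinitely many children of height at least $\gamma$.}
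\end{equation}

\subsection{Parities and supports}\label{ssec:supports}

In this subsection we work in $M$. Let $G$ be the group of finite subsets of $\Lambda$ under symmetric difference, written $+$. For $t\in T$, the \emph{parity} of $g\in G$ at $t$ is
\[
\chi_t(g)=|\{\ell\in g:t\sqsubseteq\ell\}| \bmod 2.
\]
Each $\chi_t$ is a homomorphism from $G$ to $\mathbb Z/2$. If $t$ is not a leaf, then
\begin{equation}\label{eq:sum}
\chi_t(g)=\sum_{s\in\ch(t)}\chi_s(g),
\end{equation}
where only finitely many terms are nonzero.

\begin{dfn}
For a finite set $E\subseteq T$, let
\[
D(E)=E\cup\bigcup_{t\in E}\ch(t).
\]
A \emph{support} is a subset of some $D(E)$. It is \emph{below $\gamma$} if all its nodes have height less than $\gamma$. For a support $F$, let
\[
\fix(F)=\{g\in G:\chi_s(g)=0\text{ for all }s\in F\}.
\]
\end{dfn}

Supports are closed under subsets and finite unions, and every finite set of nodes is a support.

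\begin{lem}\label{lem:avoid}
Let $F$ be a support below $\gamma$, and let $u$ be a node of height greater than $\gamma$. Then there is a leaf $\ell\sqsupseteq u$ with no initial segment in $F$. In particular $\{\ell\}\in\fix(F)$.
\end{lem}

\begin{proof}
Let $F\subseteq D(E)$ with $E$ finite. By~\eqref{eq:wide}, the node $u$ has a child $v$ of height at least $\gamma$ which is not an initial segment of any member of $E$. Let $\ell$ be a leaf extending $v$, and let $s\sqsubseteq\ell$.

If $s\sqsubseteq v$, then $\hgt(s)\geq\gamma$, so $s\notin F$. Otherwise both $s$ and its parent extend $v$. Then neither is in $E$, so $s\notin D(E)$.
\end{proof}

\begin{lem}\label{lem:split}
Let $E\subseteq T$ be finite and closed under nonempty initial segments, and put
\[
D=D(E),\qquad D'=\{s\in D:\hgt(s)\leq\gamma\}.
\]
Then for every support $F$ below $\gamma$,
\[
\fix(D')\subseteq\fix(D)+\fix(F).
\]
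\end{lem}

\begin{proof}
The set $D$ is closed under nonempty initial segments. A node with a child in $D$ belongs to $E$, and hence has all its children in $D$. Let $U$ be the set of nodes of $D$ with no child in $D$. Distinct members of $U$ are incomparable. If a leaf extends $s\in D$, then its longest initial segment in $D$ belongs to $U$ and extends $s$. So the members of $U$ extending $s$ partition the leaves extending $s$, and
\begin{equation}\label{eq:frontier}
\chi_s(h)=\sum_{u\in U,\ s\sqsubseteq u}\chi_u(h)
\qquad\text{for all $s\in D$ and $h\in G$.}
\end{equation}

Let $g\in\fix(D')$. Since $g$ is finite, so is the set $U_g=\{u\in U:\chi_u(g)=1\}$. Its members lie in $D\setminus D'$, so they have height greater than $\gamma$. For each $u\in U_g$ take a leaf $\ell_u\sqsupseteq u$ as in Lemma~\ref{lem:avoid}, and let $k=\{\ell_u:u\in U_g\}$. Then $k\in\fix(F)$, and $\chi_u(k)=\chi_u(g)$ for all $u\in U$. By~\eqref{eq:frontier}, the element $h=g+k$ is in $\fix(D)$, and $g=h+k$.
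\end{proof}

\subsection{Construction of the pairs}\label{ssec:model}

Let $\PP$ be the set of finite partial functions from $\Lambda$ to $\{0,1\}$, ordered by reverse inclusion. An element $g\in G$ acts on $p\in\PP$ by flipping its values on $g\cap\dom p$. Thus $\dom p$ is a support below $1$, and $\fix(\dom p)$ fixes $p$.

\begin{dfn}\label{def:model}
Let $\mathcal F$ be the filter generated by the groups $\fix(F)$, for $F$ a support. Let $c\colon\Lambda\to\{0,1\}$ be $\PP$-generic over $M$, and let $N$ be the resulting symmetric extension. We say that a name \emph{has support $F$} if it is fixed by every element of $\fix(F)$.
\end{dfn}

\begin{lem}\label{lem:cardinals}
The models $M$ and $N$ have the same alephs. If $M$ satisfies choice, then $\omega_1$ is regular in $N$.
\end{lem}

\begin{proof}
In any model of $\ZFC$ containing it, $\PP$ has the countable chain condition, and so preserves cardinals and cofinalities \cite[Chapter~VII]{Kunen}. This gives the second claim.

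For the first, let $f\in M[c]$ be a surjection from an ordinal $\mu$ onto an ordinal $\nu$, with name $\dot f$. The set
\[
R=\{(p,\xi,\eta)\in\PP\times\mu\times\nu:p\Vdash\dot f(\check\xi)=\check\eta\}
\]
belongs to $M$ and is a subset of a constructible set. Hence $L[R]$, formed in $M$, is a model of $\ZFC$ containing $R$. The function $c$ is generic over $L[R]$, and $f\in L[R][c]$. Therefore there is already a surjection from $\mu$ onto $\nu$ in $L[R]\subseteq M$.
\end{proof}

\begin{dfn}
We define names $\dot a_t^\varepsilon$, for $t\in T$ and $\varepsilon\in\mathbb Z/2$, by recursion on $\hgt(t)$. For a leaf $\ell$, let
\[
\dot a_\ell^\varepsilon=\bigl\{\bigl(\{(\ell,1-\varepsilon)\},\check 0\bigr)\bigr\}.
\]
This names the bit $c(\ell)+\varepsilon \bmod 2$. Suppose that $t$ is not a leaf. Let $\sigma$ range over the finite subsets of $\lambda_t$, which we identify with their characteristic functions, and put
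\[
\dot f_t^\sigma=\bigl\langle\dot a_{t\cat i}^{\sigma(i)}:i<\lambda_t\bigr\rangle^\bullet,
\qquad
\dot a_t^\varepsilon=\bigl\{\dot f_t^\sigma:|\sigma|\equiv\varepsilon \pmod 2\bigr\}^\bullet .
\]
We write $a_t^\varepsilon$ and $f_t^\sigma$ for the values of these names.
\end{dfn}

\begin{lem}\label{lem:action}
For all $g\in G$ we have $g\dot a_t^\varepsilon=\dot a_t^{\varepsilon+\chi_t(g)}$. The names $\dot a_t^\varepsilon$ and $\dot f_t^\sigma$ are hereditarily symmetric, with supports $\{t\}$ and $\ch(t)$ respectively.
\end{lem}

\begin{proof}
We use induction on $\hgt(t)$. For a leaf the equation is immediate. Otherwise let $\tau=\{i<\lambda_t:\chi_{t\cat i}(g)=1\}$, a finite set. The induction hypothesis gives $g\dot f_t^\sigma=\dot f_t^{\sigma\triangle\tau}$. By~\eqref{eq:sum} we have $|\tau|\equiv\chi_t(g) \pmod 2$, and the equation follows. It shows that $\dot a_t^\varepsilon$ has support $\{t\}$. If $g\in\fix(\ch(t))$, then $\tau$ is empty, so $g$ fixes $\dot f_t^\sigma$.
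\end{proof}

\begin{prop}\label{prop:pairs}
Let $t$ be a node of height $\beta$. Then $a_t^0$ and $a_t^1$ are distinct, they are hereditarily countable in $N$, and they have rank at most $\omega+4\cdot\beta+1$.
\end{prop}

\begin{proof}
We use induction on $\beta$. For a leaf the two sets are $0$ and $1$ in some order. Let $\beta>0$. Since $a_s^0\neq a_s^1$ for every child $s$ of $t$, the map $\sigma\mapsto f_t^\sigma$ is injective. Hence $a_t^0$ and $a_t^1$ are disjoint, and both are nonempty.

The ordinal $\lambda_t$ is countable in $M$. So $f_t^\sigma\in N$ is a function on a countable ordinal with values in $\HC^N$, and therefore $f_t^\sigma\in\HC^N$. All the names $\dot f_t^\sigma$ have the same support $\ch(t)$, so this is also a support of $\langle\dot f_t^\sigma:\sigma\in[\lambda_t]^{<\omega}\rangle^\bullet$. Thus the map $\sigma\mapsto f_t^\sigma$ belongs to $N$. Its domain is countable in $M$. It follows that $a_t^\varepsilon$ is countable in $N$, and so $a_t^\varepsilon\in\HC^N$.

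If $\beta=\gamma+1$, the ordered pairs in $f_t^\sigma$ have rank at most $\omega+4\cdot\gamma+3$. If $\beta$ is a limit, then $4\cdot\beta=\beta\geq\lambda_t$, and these pairs have rank less than $\omega+\beta$. In both cases $f_t^\sigma$ has rank at most $\omega+4\cdot\beta$, which gives the bound.
\end{proof}

\begin{dfn}
For a limit ordinal $\delta\leq\theta$, let
\[
X_\delta=\{a_{\langle\beta\rangle}^\varepsilon:\beta<\delta,\ \varepsilon\in\mathbb Z/2\}.
\]
\end{dfn}

The evident name for $X_\delta$ is fixed by $G$, so $X_\delta\in N$. By Proposition~\ref{prop:pairs},
\begin{equation}\label{eq:X}
X_\delta\subseteq(\HC\cap V_{\omega+\delta})^N.
\end{equation}

\section{The size of $\HC$}\label{sec:size}

In Section~\ref{ssec:names} we show that sets of small rank have names with low supports. The lower bound is deduced in Section~\ref{ssec:bound}.

\subsection{Names for sets of bounded rank}\label{ssec:names}

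\begin{dfn}
Define sets of names $S_\alpha$ by recursion in $M$.
\begin{enumerate}
\item $S_0=\{\check x:x\in V_\omega\}$.
\item $S_{\alpha+1}$ is the set of all $\dot x\subseteq\PP\times S_\alpha$ which have a support below $1+\alpha+1$.
\item If $\alpha$ is a limit, then $S_\alpha=\bigcup_{\xi<\alpha}S_\xi$.
\end{enumerate}
\end{dfn}

Every member of $S_\alpha$ is hereditarily symmetric and has a support below $1+\alpha$. Since $G$ is abelian, a support of $\dot x$ is also a support of $g\dot x$. By induction, each $S_\alpha$ is therefore closed under the action of $G$.

\begin{prop}\label{prop:names}
Every element of $V_{\omega+\alpha}^N$ has a name in $S_\alpha$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. The zero and limit cases are clear. For the successor case, let $x\in N$ be a subset of $V_{\omega+\alpha}^N$. Take a name $\dot x$ for it with a support $D=D(E)$. Enlarging the finite set $E$, we may assume that it is closed under nonempty initial segments. Put
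\[
\dot y=\{(p,\dot z)\in\PP\times S_\alpha:p\Vdash\dot z\in\dot x\}.
\]
By the induction hypothesis and the forcing theorem, $\dot y$ is a name for $x$. Let $\gamma=1+\alpha$ and $D'=\{s\in D:\hgt(s)\leq\gamma\}$. We show that $\dot y$ has support $D'$, which gives $\dot y\in S_{\alpha+1}$.

Let $g\in\fix(D')$ and $(p,\dot z)\in\dot y$. Take a support of $\dot z$ below $\gamma$, and let $F$ be its union with $\dom p$. As $\gamma\geq1$, the support $F$ is below $\gamma$. By Lemma~\ref{lem:split} we can write $g=h+k$ with $h\in\fix(D)$ and $k\in\fix(F)$. The element $k$ fixes both $p$ and $\dot z$, so
\[
(gp,g\dot z)=(hp,h\dot z).
\]
The element $h$ fixes $\dot x$, so $hp\Vdash h\dot z\in\dot x$. Also $h\dot z\in S_\alpha$. Hence $(gp,g\dot z)\in\dot y$.

We have shown that $g\dot y\subseteq\dot y$. Since $g$ is its own inverse, $g\dot y=\dot y$.
\end{proof}

\subsection{The lower bound}\label{ssec:bound}

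\begin{prop}\label{prop:bound}
Let $\delta\leq\theta$ be a limit ordinal and let $\alpha<\delta$. In $N$, no function with domain $V_{\omega+\alpha}$ has $X_\delta$ included in its range.
\end{prop}

\begin{proof}
Suppose that $\varphi\in N$ is such a function, and let $\dot\varphi$ be a name for it with support $D(E)$. There are infinitely many ordinals between $1+\alpha$ and $\delta$, and $E$ is finite. So there is $\beta$ with $1+\alpha<\beta<\delta$ such that no member of $E$ extends the root $r=\langle\beta\rangle$. Then no member of $D(E)$ extends $r$ either.

Take $x\in V_{\omega+\alpha}^N$ with $\varphi(x)=a_r^0$. By Proposition~\ref{prop:names}, it has a name $\dot x$ with a support $F$ below $1+\alpha$. Choose a condition $p\subseteq c$ with
\[
p\Vdash(\dot x,\dot a_r^0)\in\dot\varphi.
\]
Apply Lemma~\ref{lem:avoid} to the support $F\cup\dom p$ and the node $r$. We obtain a leaf $\ell\sqsupseteq r$ such that $g=\{\ell\}$ fixes $\dot x$ and $p$. Every initial segment of $\ell$ extends $r$, so $g\in\fix(D(E))$, and $g$ fixes $\dot\varphi$ too. But $\chi_r(g)=1$, so $g\dot a_r^0=\dot a_r^1$ by Lemma~\ref{lem:action}. Hence
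\[
p\Vdash(\dot x,\dot a_r^1)\in\dot\varphi.
\]
It follows that $a_r^0=\varphi(x)=a_r^1$, contrary to Proposition~\ref{prop:pairs}.
\end{proof}

Both upper bounds of Section~\ref{ssec:hc} are therefore optimal for the size of $\HC$.

\begin{thm}\label{thm:main}
If $\ZF$ is consistent, then so is $\ZF$ together with either of the following statements.
\begin{enumerate}
\item For every $\alpha<\omega_2$, there is no surjection from $V_\alpha$ onto $\HC$.
\item The cardinal $\omega_1$ is regular and, for every $\alpha<\omega_1$, there is no surjection from $V_\alpha$ onto $\HC$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $X_\theta\subseteq\HC^N$ by~\eqref{eq:X}, and $V_\alpha\subseteq V_{\omega+\alpha}$. By Proposition~\ref{prop:bound} with $\delta=\theta$, in $N$ no $V_\alpha$ with $\alpha<\theta$ maps onto $\HC$.

For (1), let $M$ be the Feferman--L\'evy model. Then $\theta=\omega_2^M=\omega_2^N$ by Examples~\ref{ex:ground} and Lemma~\ref{lem:cardinals}. For (2), let $M$ satisfy $V=L$. Then $\theta=\omega_1^N$, and this is regular in $N$ by the same lemma. The relative consistency statements follow in the usual way, by carrying out the construction over countable transitive models of finite fragments of $\ZF+V=L$.
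\end{proof}

\section{Free algebras in Zermelo set theory}\label{sec:zermelo}

We now cut the model $N$ at a limit level. Sections~\ref{ssec:trees} and~\ref{ssec:boolean} show that certain free algebras must contain a copy of every hereditarily countable set below that level. Section~\ref{ssec:nonexistence} concludes that these algebras cannot themselves lie below it. The two lemmas of this section are theorems of $\ZF$.

\subsection{Algebras of trees}\label{ssec:trees}

\begin{dfn}
A \emph{tree algebra} is a set $A$ with an element $0_A$ and an operation $\mathsf s_A\colon A^\omega\to A$. It is \emph{unordered} if $\mathsf s_A(x\circ\pi)=\mathsf s_A(x)$ for every $x\in A^\omega$ and every permutation $\pi$ of $\omega$. It is \emph{extensional} if $\mathsf s_A(x)$ depends only on the range of $x$. A homomorphism is a map which preserves $0$ and $\mathsf s$.
\end{dfn}

Every extensional algebra is unordered. In $\ZF$, the initial extensional algebra is $\HC$, with $0=\emptyset$ and $\mathsf s(x)=\ran x$. The initial unordered algebra is the type of unordered countably branching trees, which exists in $\ZF$ by~\cite{Swan}.

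\begin{lem}\label{lem:trees}
Let $\rho>\omega$ be a limit ordinal. Suppose that an unordered tree algebra $A$ has a homomorphism to every extensional tree algebra in $V_\rho$. Then $\HC\cap V_\rho$ injects into $A$.
\end{lem}

\begin{proof}
A nonempty countable set $x$ has an enumeration $e\colon\omega\to x$ all of whose fibres are infinite. Two such enumerations differ by a permutation of $\omega$, obtained by matching corresponding fibres in increasing order. So for any unordered algebra $B$, the recursion
\[
\iota_B(\emptyset)=0_B,\qquad \iota_B(x)=\mathsf s_B(\iota_B\circ e)
\]
does not depend on the choice of $e$, and defines a function $\iota_B\colon\HC\to B$. If $h\colon A\to B$ is a homomorphism, then $h\circ\iota_A=\iota_B$ by $\in$-induction.

Let $\omega\leq\gamma<\rho$, and consider the transitive set $H=\HC\cap V_\gamma$. Put $B=H\cup\{H\}$ and $0_B=\emptyset$. Let $\mathsf s_B(x)=\ran x$ if $\ran x\in H$, and $\mathsf s_B(x)=H$ otherwise. This is an extensional algebra in $V_\rho$, and $\iota_B(x)=x$ for all $x\in H$ by $\in$-induction. Since $\iota_B$ factors through $\iota_A$, the map $\iota_A$ is injective on $H$. Any two elements of $\HC\cap V_\rho$ lie in a common $H$.
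\end{proof}

\subsection{Boolean $\sigma$-algebras}\label{ssec:boolean}

A \emph{Boolean $\sigma$-algebra} is a Boolean algebra in which every countable subset has a join, and a \emph{$\sigma$-homomorphism} is a Boolean homomorphism which preserves these joins. With choice, the free Boolean $\sigma$-algebra on countably many generators is the algebra of Borel subsets of Cantor space. The next proof uses the collapsing algebras from Solovay's proof of the Gaifman--Hales theorem~\cite{Solovay}.

\begin{lem}\label{lem:boolean}
Let $\rho>\omega$ be a limit ordinal, and let $A$ be a Boolean $\sigma$-algebra with a family of elements $(u_{mn})_{m,n<\omega}$. Suppose that for every Boolean $\sigma$-algebra $B\in V_\rho$ and every family $(v_{mn})_{m,n<\omega}$ in $B$, some $\sigma$-homomorphism $A\to B$ sends each $u_{mn}$ to $v_{mn}$. Then $\HC\cap V_\rho$ injects into $A$.
\end{lem}

\begin{proof}
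By $\in$-recursion, define a sequence $b_x\in A^\omega$ for each $x\in\HC$:
\begin{equation}\label{eq:scott}
b_x(n)=\bigwedge_{y\in x}\,\bigvee_{m<\omega}\bigl(u_{mn}\wedge b_y(m)\bigr)
\ \wedge\ \bigwedge_{m<\omega}\Bigl(\neg u_{mn}\vee\bigvee_{y\in x}b_y(m)\Bigr).
\end{equation}
All the joins and meets are taken over countable sets.

Let $H=\HC\cap V_\gamma$ with $\omega\leq\gamma<\rho$. Give $H$ the discrete topology, and let $B$ be the complete Boolean algebra of regular open subsets of the product space $H^\omega$. Then $B\in V_\rho$. Writing $[\,\cdots]$ for the set of $e\in H^\omega$ with a given property, take a $\sigma$-homomorphism $h\colon A\to B$ with $h(u_{mn})=[e(m)\in e(n)]$. We prove by $\in$-induction that
\[
h(b_x(n))=[e(n)=x]\qquad\text{for all $x\in H$ and $n<\omega$.}
\]

For $y\in x$, the union of the sets $[e(m)\in e(n)]\cap[e(m)=y]$ over all $m$ is dense in the clopen set $[y\in e(n)]$. So $h$ sends the first conjunct of~\eqref{eq:scott} to $[x\subseteq e(n)]$. It sends the second conjunct to the interior of
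\[
[\text{for all $m$, if $e(m)\in e(n)$ then $e(m)\in x$}].
\]
This interior is $[e(n)\subseteq x]$. Indeed, suppose that $z\in e(n)\setminus x$. Then $z\in H$ by transitivity, so every neighbourhood of $e$ contains a sequence which agrees with $e$ at $n$ and takes the value $z$. The induction is complete.

The sets $[e(0)=x]$ are distinct for distinct $x\in H$. Hence $x\mapsto b_x(0)$ is injective on each $H$, and so on $\HC\cap V_\rho$.
\end{proof}

\subsection{Non-existence}\label{ssec:nonexistence}

\begin{thm}\label{thm:zermelo}
Let $N$ be as in Definition~\ref{def:model}, and let $\delta\leq\theta$ be a limit ordinal. Then $V_{\omega+\delta}^N$ is a transitive model of Zermelo set theory in which:
\begin{enumerate}
\item there is no initial extensional tree algebra;
\item there is no initial unordered tree algebra;
\item there is no free Boolean $\sigma$-algebra on countably many generators.
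\end{enumerate}
These statements remain true if uniqueness of homomorphisms is dropped from the universal properties.
\end{thm}

\begin{proof}
Work in $N$, and let $\rho=\omega+\delta$. This is a limit ordinal above $\omega$, so $V_\rho$ satisfies Zermelo set theory. It contains all subsets of, sequences in, and functions between its members. Hence the notions of algebra and of homomorphism are absolute for $V_\rho$.

Suppose that $A\in V_\rho$ has, in $V_\rho$, the existence part of one of the three universal properties. By Lemma~\ref{lem:trees} or Lemma~\ref{lem:boolean}, the set $\HC\cap V_\rho$ injects into $A$. By~\eqref{eq:X}, so does $X_\delta$. But $A\subseteq V_{\omega+\alpha}$ for some $\alpha<\delta$. Thus $V_{\omega+\alpha}$ maps onto $X_\delta$, contrary to Proposition~\ref{prop:bound}.
\end{proof}

\begin{cor}\label{cor:topos}
It is a theorem of $\ZFC$ that there is a well-pointed Boolean topos with a natural numbers object in which none of the three algebras of Theorem~\ref{thm:zermelo} exists.
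\end{cor}

\begin{proof}
The proof of Theorem~\ref{thm:zermelo} for $\delta=\omega$ uses only finitely many axioms of $\ZF$ in $M$. By reflection, these have a countable transitive model. We obtain a transitive model of Zermelo set theory, and its sets and functions form the required topos.
\end{proof}

\begin{rmk}
Every topos with a natural numbers object has quotients and W-types~\cite{MP}. So unordered countably branching trees cannot be constructed from these, even with power sets and excluded middle. Corollary~\ref{cor:topos} makes no claim about type theories with universes.
\end{rmk}

\begin{rmk}
Friedman~\cite{Friedman} showed that Borel determinacy cannot be proved in Zermelo set theory, and requires iterations of the power set along the countable ordinals. Take $M$ to be the Feferman--L\'evy model and $\delta=\theta$ in Theorem~\ref{thm:zermelo}. In the resulting model $V_{\omega_2}^N$, the power set can be iterated along every well-ordering of cardinality at most $\aleph_1$, and the three algebras still do not exist.
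\end{rmk}

\end{document}
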